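\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{The Velocity of a Point Vortex in an Unbounded Background:\\
the Critical Exponent $5/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The vortex--wave system couples the ordinary differential
equations of finitely many point vortices with the planar Euler
equation for a background vorticity. It is known to have solutions
when the background is in $L^p$ with $p>2$, the range in which the
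induced velocity is continuous. We prove existence for all $p\ge5/3$.
The velocity at each vortex exists as a principal value, it is square
integrable in time, and the ordinary differential equations hold
almost everywhere. The exponent is sharp: for a datum lying in every
$L^p$ with $p<5/3$, the trajectories of smooth approximate solutions
converge to a curve of infinite length.
\end{abstract}

\section{Introduction}

Planar flows often contain a few intense eddies immersed in a diffuse
vorticity. A hurricane drifting in the atmosphere is one instance, a
dense clump in a magnetized electron plasma is another. When the eddies
are idealized as points, their positions obey ordinary differential
equations, while the diffuse part obeys a transport equation. Each
point reads the velocity of the continuum exactly at its own position.
If the continuum is rough, it is not clear that this value exists, nor
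that the point has a speed at all.

This model, the vortex--wave system, is due to Marchioro and
Pulvirenti~\cite{MP1}, who proved existence for a bounded background.
It has been derived from the Euler and Navier--Stokes
equations~\cite{Bj,NN} and from the motion of a small rigid
body~\cite{GLS}. For uniqueness results, see~\cite{LM,Me}. Unbounded
backgrounds were treated by Lopes Filho, Miot and Nussenzveig
Lopes~\cite{LMN}. They obtained solutions up to the first collision for
vorticities in $L^p$ with $p>2$, and the corresponding flow is studied
in~\cite{CLMN}. Rougher data can be handled through generalized
formulations~\cite{Mi,Po}, based on the symmetrization in~\cite{Sc},
which do not require the vortices to have a velocity. To our knowledge,
$p>2$ is so far the widest range in which the ordinary differential
equations are known to hold.

The system reads
\begin{equation}\label{eq:VW}
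\left\{
\begin{array}{l}
\partial_t\omega+\dv\Big[\Big(v+\sum_{j}\gamma_jK(x-z_j)\Big)\omega\Big]=0\\[4pt]
\dot z_j=v(t,z_j)+\sum_{i\ne j}\gamma_iK(z_j-z_i)\\[4pt]
\omega(0)=\bar\omega,\quad z_j(0)=\bar z_j
\end{array}\right.
\qquad v=K*\omega,\quad K(x)=\frac{x^\perp}{2\pi|x|^2}.
\end{equation}
Here $\omega=\omega(t,x)$, $x\in\R^2$, is the background vorticity,
$z_1,\dots,z_N$ are the positions of the vortices and
$\gamma_1,\dots,\gamma_N$ their strengths. For $p\le2$ the field $v$
may be unbounded, and $K(x-z_j)\,\omega$ need not be locally
integrable. Thus neither equation has an evident meaning at a fixed
time.

We show that both equations recover their meaning after integration in
time, provided that $p\ge5/3$. The fluid at distance $r$ from a vortex
turns with angular speed of order $r^{-2}$. Neighboring circles rapidly
lose their relative phase, and their contributions to $v(t,z_j)$ cancel
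at most times. For very smooth perturbations supported away from the
vortex, this is the inviscid damping of~\cite{IJ}. Here no smoothness
is available, and we measure the cancellation through a velocity
averaging lemma in the spirit of~\cite{DL,GLPS}, with $r^{-2}$ as the
velocity variable. The outcome is Theorem~\ref{thm:main}, which covers
in particular integrable backgrounds of finite enstrophy, $p=2$.

The cancellation is limited by structures that hold together against
the shear, like the cat's eyes near Couette flow in~\cite{LZ}. We
construct a crescent of circulation $\mu$, length of order $R$ and
width $R\sqrt\mu$ that orbits the vortex at distance $R$ and gives it a
speed of order $\mu/R$. For $\mu\approx R$ its $L^p$ norm is of order
$R^{(5-3p)/(2p)}$. This leads to Theorem~\ref{thm:sharp}, which shows
that $5/3$ cannot be lowered.

Section~\ref{sec:results} states the existence result and the estimates
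behind it. Section~\ref{sec:examples} contains the examples below the
critical exponent. The proofs are collected in Section~\ref{sec:tech}.

\section{Notation and Analytical Results}\label{sec:results}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, $B(x,r)$ for the
open disk, $\T=\R/2\pi\mathbb Z$, and $|J|$ for the length of an
interval $J$. A number is dyadic if it belongs to $2^{\mathbb Z}$. Our
hypotheses are the following.
\begin{description}
\item[(z)] The strengths $\gamma_j$ are nonzero and the points
$\bar z_j$ are distinct.
\item[($\boldsymbol\omega$)] $\bar\omega\in L^{5/3}(\R^2)$.
\end{description}
No sign or smallness condition is imposed. We recall the classical
bounds
\begin{equation}\label{eq:HLS}
\|K*\omega\|_{10}+\|\nabla K*\omega\|_{5/3}\le C\|\omega\|_{5/3},
\qquad
\big\||K|*|\omega|\big\|_\infty\le C\|\omega\|_1^{1/2}\|\omega\|_\infty^{1/2}.
\end{equation}
We set $d(t)=\min_{i\ne j}|z_i(t)-z_j(t)|$, with $d\equiv+\infty$ if
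$N=1$.

\medskip\noindent\textbf{Regular solutions:} a datum is \emph{regular}
if $\bar\omega\in C_c^\infty(\R^2\setminus\{\bar z_1,\dots,\bar z_N\})$.
It is classical that~\eqref{eq:VW} then has a unique smooth solution,
which exists as long as $d(t)$ stays away from zero,
see~\cite{LM,MP1,MP2}. The vorticity is transported by an area
preserving flow. Its support remains compact and does not reach the
vortices, because $v$ is log-Lipschitz and $K(y)\cdot y=0$. We call
these solutions regular.

\medskip\noindent\textbf{Velocity at a vortex:} a \emph{cutoff} is a
function $\Theta\in C^\infty([0,+\infty[)$ that equals $0$ near $0$ and
$1$ near $+\infty$. For $\varepsilon>0$ let
\[
V_j^\varepsilon(t)=\int K(z_j(t)-x)\,
\Theta\Big(\frac{|x-z_j(t)|}{\varepsilon}\Big)\,\omega(t,x)\,dx .
\]
For $\varphi\in C_c^\infty(\R^2)$ we also set
$H_\varphi(x,z)=K(x-z)\cdot(\nabla\varphi(x)-\nabla\varphi(z))$, so
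that $|H_\varphi(x,z)|\le C_\varphi/(1+|x-z|)$.

\begin{definition}\label{def:sol}
Let $\omega\colon[0,T^*[\,\to L^{5/3}(\R^2)$ be bounded and weakly
continuous, and let $z_j\in H^1_{loc}([0,T^*[\,;\R^2)$, with
$z_j(0)=\bar z_j$ and $d(t)>0$. Then $(\omega,z)$ is a solution
to~\eqref{eq:VW} if
\begin{enumerate}
\item[(i)] as $\varepsilon\to0$, $V_j^\varepsilon$ converges in
$L^2_{loc}([0,T^*[)$ to a function $V_j$ independent of the cutoff;
\item[(ii)] $\dot z_j=V_j+\sum_{i\ne j}\gamma_iK(z_j-z_i)$ for a.e.~$t$;
\item[(iii)] for all $\varphi\in C_c^\infty(\R^2)$ and $t<T^*$,
\begin{equation}\label{eq:weak}
\int\varphi\,(\omega(t)-\bar\omega)\,dx
=\int_0^t\Big[\int\omega\,v\cdot\nabla\varphi\,dx
+\sum_j\gamma_j\Big(\int\omega\,H_\varphi(x,z_j)\,dx
-V_j\cdot\nabla\varphi(z_j)\Big)\Big]dt' .
\end{equation}
\end{enumerate}
\end{definition}

Since $K$ is odd, the term multiplying $\gamma_j$ in~\eqref{eq:weak} is
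the principal value of $\int\omega\,K(x-z_j)\cdot\nabla\varphi\,dx$. If
$\omega(t)$ is also bounded in some $L^p$ with $p>2$, then
$V_j=v(t,z_j)$ and we recover the usual weak formulation.

\begin{theorem}\label{thm:main}
Assume \textbf{(z)} and \textbf{($\boldsymbol\omega$)}.
Then~\eqref{eq:VW} has a solution on an interval $[0,T^*[$, where
either $T^*=+\infty$, or $0<T^*<+\infty$ and
$\liminf_{t\to T^*}d(t)=0$.

More precisely, let $\bar\omega^n$ be any regular data converging to
$\bar\omega$ in $L^{5/3}$, and let $(\omega^n,z^n)$ be the regular
solutions. Along a subsequence, $\omega^n(t)\rightharpoonup\omega(t)$
in $L^{5/3}$ for every $t<T^*$ and $z_j^n\to z_j$ strongly in
$H^1_{loc}([0,T^*[)$, where $(\omega,z)$ is such a solution.
\end{theorem}

The proof rests on two estimates. The first one is linear. For a
function $G(\theta,s)$ on $\T\times\R$ and an integer $k\ge1$, let
\[
\hat G(k,\eta)=\iint e^{-ik\theta-i\eta s}G\,d\theta\,ds,
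\qquad
[G]_k^2=\int_\R|\hat G(k,\eta)|^2\frac{k}{k^2+\eta^2}\,d\eta .
\]

\begin{lemma}\label{lem:av}
Let $\sigma\ne0$ and $R>0$. Let $G,F_1,F_2,F_3$ be bounded and
compactly supported on $J\times\T\times\R$, with $J$ a compact
interval, and let
\begin{equation}\label{eq:kin}
R^2\partial_tG+\sigma s\,\partial_\theta G
=\partial_sF_1+\partial_\theta F_2+F_3
\end{equation}
in the sense of distributions. If $M\ge1$ is dyadic and
$M\le\Lambda\le|\sigma|M|J|/(2R^2)$, then
\[
\sum_{M\le k<2M}\int_J[G]_k^2\,dt\le C_\sigma\Big(
\frac1\Lambda\|G\|_{L^2}^2
+\frac{\Lambda^3}{M}\big\||F_1|+|F_3|\big\|_{L^2_{t,s}L^1_\theta}^2
+\Lambda\|F_2\|_{L^2}^2\Big).
\]
\end{lemma}

The second one is an a priori bound for the nonlinear problem.

\begin{proposition}\label{prop:apriori}
Fix the strengths $\gamma_j$, numbers $A,d_0>0$ and a nondecreasing
function $\delta$ on $]0,1]$ with $\delta(0+)=0$. Consider the regular
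solutions such that
\begin{equation}\label{eq:delta}
\|\bar\omega\|_{5/3}\le A,\qquad
R^{1/3}+\int\min\big\{|\bar\omega|^{5/3},R^{1/3}\bar\omega^2\big\}\,dx
\le\delta(R)\quad\text{for }0<R\le1,
\end{equation}
and the compact time intervals $J$, $0<|J|\le1$, on which
$d(t)\ge d_0$. There is a constant $C$ such that, for all of them,
$V_j=v(t,z_j)$ satisfies
\[
\|V_j\|_{L^2(J)}\le C .
\]
Moreover, for each cutoff, $\|V_j-V_j^\varepsilon\|_{L^2(J)}\to0$ as
$\varepsilon\to0$, uniformly over these solutions and over such
intervals of a given length.
\end{proposition}

A set that is relatively compact in $L^{5/3}$
satisfies~\eqref{eq:delta} with a common $\delta$. So does a set
bounded in $L^1\cap L^p$ with $p>5/3$. Since $L^1\cap L^p\subset L^{5/3}$
for $p\ge5/3$, Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}
Let $N=1$ and $\bar\omega\in L^1\cap L^p$ with $p\ge5/3$.
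Then~\eqref{eq:VW} has a global solution, and the trajectory of the
vortex is in $H^1(0,T)$ for every $T>0$.
\end{corollary}

\section{Examples Below the Critical Exponent}\label{sec:examples}

In this section $N=1$, $\bar z=0$ and $\gamma=2\pi$. Any other nonzero
strength reduces to this one by a change of time scale and a
reflection. The background has the sign opposite to that of the vortex.

\subsection{A Light Satellite}

For a bounded, compactly supported $w\ge0$ with $\int w\,dy=\mu\le1$,
let $m=\int y\,w\,dy$ and
\begin{align*}
Q(w)&=\gamma\int W\,w\,dy+\frac{\gamma\,|m|^2}{2(\gamma-\mu)}
+\frac12\iint\log|y-y'|\,w(y)\,w(y')\,dy\,dy',\\
W(y)&=\frac{|y|^2-1}2-\log|y|\ \ge\ \frac{(|y|-1)^2}2 .
\end{align*}
If $\omega(t,x)=-w(t,x-z(t))$ is a regular solution, then $Q(w)$ is
constant in time. Indeed, up to constant factors, the energy and the
moment of inertia about the center of vorticity are
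\[
E=-\gamma\int\log|y|\,w\,dy+\frac12\iint\log|y-y'|\,w(y)w(y')\,dy\,dy',
\qquad I=\int|y|^2w\,dy+\frac{|m|^2}{\gamma-\mu},
\]
and $Q=E+\frac\gamma2(I-\mu)$. Using these invariants to keep a vortex
together is a classical idea, see~\cite{Tu,WP}.

\begin{lemma}\label{lem:crescent}
There are $L\in\,]0,1[$ and $c_1,C_1>0$ with the following property.
For every small $\mu>0$ there is $w^\mu\in C_c^\infty(\{1/2<|y|<2\})$,
with $0\le w^\mu\le\sqrt\mu/L$ and $\int w^\mu=\mu$, such that every
compactly supported $w$ with
\[
0\le w\le\sqrt\mu/L,\qquad\int w\,dy=\mu,\qquad Q(w)\le Q(w^\mu)+\mu^2
\]
satisfies
\[
\int W\,w\,dy\le C_1\mu^2,\qquad c_1\mu\le|K*w(0)|\le C_1\mu .
\]
\end{lemma}

We place this crescent at a small distance $R$ from the vortex, setting
\[
\mu=R\log\frac1R,\qquad \bar w_R(x)=R^{-2}w^\mu(x/R).
\]
Interpolation between $L^1$ and $L^\infty$ gives
\begin{equation}\label{eq:small}
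\|\bar w_R\|_p\le C\,R^{\frac{5-3p}{2p}}\log\frac1R\ \longrightarrow\ 0
\qquad\text{as }R\to0,\text{ for }1\le p<\frac53 .
\end{equation}
The scaling $\omega\mapsto R^{-2}\omega(t/R^2,x/R)$,
$z\mapsto Rz(t/R^2)$ preserves~\eqref{eq:VW}. Hence, by
Lemma~\ref{lem:crescent} and the conservation of $Q$, the regular
solution with datum $-\bar w_R$ satisfies
$|\dot z(t)|\ge c_1\log(1/R)$ at all times. For $p<5/3$, therefore, no
bound on the length of the trajectory can hold, even for smooth data
tending to zero in $L^1\cap L^p$. The effect survives in the presence
of a given background.

\begin{proposition}\label{prop:sat}
Let $\bar\omega^b$ be a regular datum, with trajectory $z^b$, and let
$z^R$ be the trajectory for the datum $\bar\omega^b-\bar w_R$. Then
$z^R\to z^b$ locally uniformly on $[0,+\infty[$ as $R\to0$. Moreover,
there are $t_1,C>0$, depending only on $\bar\omega^b$, such that for
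small $R$
\[
|\dot z^R(t)|\ge c_1\log\frac1R-C\qquad\text{for all }t\in[0,t_1].
\]
\end{proposition}

\subsection{A Path of Infinite Length}

Adding the equation for $\gamma\varphi(z)$ to~\eqref{eq:weak}
eliminates the velocity of the vortex:
\begin{equation}\label{eq:sym}
\int\varphi\,(\omega(t)-\bar\omega)\,dx
+\gamma\big(\varphi(z(t))-\varphi(\bar z)\big)
=\int_0^t\!\!\int\omega\,\big(v\cdot\nabla\varphi
+\gamma H_\varphi(x,z)\big)\,dx\,dt' .
\end{equation}
This is the symmetrized formulation of~\cite{Po,Sc} for the measure
$\omega+\gamma\delta_z$. It makes sense for any continuous $z$.

\begin{theorem}\label{thm:sharp}
There are a compactly supported $\bar\omega$ and regular data
$\bar\omega^n$, with $\bar\omega^n\to\bar\omega$ in $L^p$ for every
$p\in[1,5/3[$, such that the trajectories $z^n$ converge locally
uniformly to a curve $z$ having infinite length on $[0,T]$ for every
$T>0$. Along a subsequence, $\omega^n(t)\rightharpoonup\omega(t)$ in
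$L^{3/2}$ for all $t\ge0$, and $(\omega,z)$ satisfies~\eqref{eq:sym}.
\end{theorem}

Thus Theorem~\ref{thm:main} is false if $5/3$ is replaced by a smaller
exponent. We make no claim of uniqueness on either side of the
threshold. In particular, Theorem~\ref{thm:sharp} does not exclude that
the same datum has some other solution with a rectifiable trajectory.

\section{Technical Details}\label{sec:tech}

\begin{proof}[Proof of Lemma~\ref{lem:av}]
As in~\cite{BD}, we take the Fourier transform in $\theta$ and $s$, but
not in time:
\[
R^2\partial_t\hat G-\sigma k\,\partial_\eta\hat G=S,\qquad
S=i\eta\hat F_1+ik\hat F_2+\hat F_3 .
\]
Fix $k\in[M,2M[$. Along the line
$\ell\mapsto(t+R^2\ell/(\sigma k),\,\eta-\ell)$ the derivative of
$\hat G$ is $S/(\sigma k)$. By the upper bound on $\Lambda$, for $t$ in
either half of $J$ one of the ranges $\ell\in[0,\Lambda]$,
$\ell\in[-\Lambda,0]$ keeps the time in $J$. Express $\hat G(t,k,\eta)$
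through its value at the parameter $\ell$, average over this range,
apply the Cauchy--Schwarz inequality and integrate in $t$. For
$|\eta|\le\Lambda$ we get
\[
\int_J|\hat G(t,k,\eta)|^2dt\le
\frac C\Lambda\int_J\!\int_\R|\hat G|^2d\eta'dt
+\frac{C_\sigma\Lambda}{k^2}\int_J\!\int_{|\eta'|\le2\Lambda}|S|^2d\eta'dt .
\]
The weight $k/(k^2+\eta^2)$ has integral $\pi$, and it is at most
$1/\Lambda$ for $|\eta|>\Lambda$. Hence
\[
\int_J[G]_k^2\,dt\le C_\sigma\int_J\!\int_\R\Big(\frac{|\hat G|^2}\Lambda
+\frac{\Lambda^3}{M^2}\big(|\hat F_1|^2+|\hat F_3|^2\big)
+\Lambda|\hat F_2|^2\Big)d\eta\,dt .
\]
Now sum over the $M$ values of $k$. For $G$ and $F_2$ use Plancherel's
theorem. For $i=1,3$ use, for each $k$, the bound
$\int|\hat F_i(k,\eta)|^2d\eta\le2\pi\int\|F_i\|_{L^1_\theta}^2\,ds$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
Fix $j$, and write $V=V_j$ and $\sigma=\gamma_j/2\pi$. The constants in
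$\lesssim$ depend only on the strengths, on $A$, on $d_0$ and on
$\delta(1)$. Set $R_0=c_0|J|$, where
$c_0\le\min\{1,d_0/4,|\sigma|/2\}$ will be chosen in Step~5.

\smallskip\noindent\textbf{1.~The equation on an annulus.}
Let $(r,\theta)$ be the polar coordinates of $y=x-z_j(t)$. The
subscripts $r$ and $\theta$ denote radial and angular components. In
the variable $y$, the vorticity is transported by the divergence free
field $\sigma y^\perp/|y|^2+u$, where
\begin{equation}\label{eq:u}
|u-(v-V)|\lesssim1\qquad\text{for }|y|\le d_0/2 .
\end{equation}
Below, $R$ and $R'$ are always dyadic. We shall bound the quantity
\[
\U=\|V\|_{L^2(J)}+\sup_R\Big\|\sup_{R/2\le\rho\le2R}
\|v_r(t,\rho,\cdot)\|_{L^2(\T)}\Big\|_{L^2(J)},
\]
which is finite because the solution is regular.

Choose $\chi\in C_c^\infty(]1/4,4[\,;[0,1])$ with
$\sum_R\chi(R^2/r^2)=1$ for $r>0$. On $A_R=\{R/2<r<2R\}$ use the
variable $s=R^2/r^2$, so that $dy=R^2(2s^2)^{-1}d\theta\,ds$. Let $g$
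be either $\omega$ or a truncation
$\omega\mathbf 1_{|\omega|\le\lambda}$, and set
\[
G=\chi(s)\,\frac{R^2}{2s^2}\,g .
\]
In both cases $g$ is transported by the flow, along which
$\dot\theta=\sigma s/R^2+u_\theta/r$ and $\dot s=-2su_r/r$. Multiplying
the continuity equation in the variables $(\theta,s)$ by $R^2\chi(s)$,
we find that $G$ solves~\eqref{eq:kin} with
\begin{equation}\label{eq:F}
|F_1|+|F_3|\lesssim R^3|u_r|\,|g|\,\mathbf 1_{A_R},\qquad
|F_2|\lesssim R^3|u_\theta|\,|g|\,\mathbf 1_{A_R}.
\end{equation}
For $g=\omega$ we write $G=G_R$ and define
\[
B_{R,k}=\frac{[G_R]_k}R,\qquad B_R^2=\sum_{k\ge1}B_{R,k}^2,\qquad
a_R[h]=\frac1R\iint h(s)\,e^{-i\theta}G_R\,d\theta\,ds .
\]
Let $a_R=a_R[\sqrt s]=\int\chi(R^2/r^2)\,e^{-i\theta}r^{-1}\omega\,dy$.
Identifying $\R^2$ with $\mathbb C$, we have
\begin{equation}\label{eq:V}
\overline V=\frac i{2\pi}\sum_Ra_R .
\end{equation}
Only finitely many terms are nonzero.

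\smallskip\noindent\textbf{2.~Bounds at a fixed time.}
The Hausdorff--Young inequality gives
\[
\|\hat G_R\|_{L^{5/2}(\mathbb Z\times\R)}\lesssim\|G_R\|_{L^{5/3}}
\lesssim R^{4/5}\|\omega\|_{L^{5/3}(A_R)} .
\]
Since $\sum_{k\ge M}\int k^5(k^2+\eta^2)^{-5}d\eta\lesssim M^{-3}$,
H\"older's inequality yields, for all $R$ and all $M\ge1$,
\begin{equation}\label{eq:static}
\sum_{k\ge M}B_{R,k}^2\lesssim R^{-2/5}M^{-3/5}\|\omega\|_{L^{5/3}(A_R)}^2,
\qquad\text{in particular}\quad B_R\lesssim R^{-1/5}.
\end{equation}
Next, let $h$ be Lipschitz on $[1/16,16]$. Multiply it by a fixed
smooth function supported in this interval and equal to $1$ on
$[1/4,4]$. By Plancherel's theorem,
\begin{equation}\label{eq:pair}
\Big|\iint h(s)e^{-ik\theta}G_R\,d\theta\,ds\Big|\lesssim
\Big(\int_{1/16}^{16}\big(k|h|^2+k^{-1}|h'|^2\big)ds\Big)^{1/2}R\,B_{R,k}.
\end{equation}
In particular, $|a_R[h]|\lesssim\|h\|_{C^1}B_{R,1}$.

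The Fourier expansion of the logarithmic kernel gives
\[
\|v_r(t,\rho,\cdot)\|_{L^2(\T)}^2=\frac1{4\pi}\sum_{k\ge1}
\Big|\frac1\rho\int e^{-k|\log(r/\rho)|}e^{-ik\theta}\omega\,dy\Big|^2 .
\]
Split each integral by the partition of unity, and
apply~\eqref{eq:pair} with $h=e^{-k|\log(r/\rho)|}$, $r=R/\sqrt s$. As
$|h'|\lesssim k h$, the square root in~\eqref{eq:pair} is
$\lesssim\max_{[1/16,16]}h$. This maximum is always at most $1$, and it
is $(4\rho/R)^k$ when $R\ge4\rho$. So the contribution of $A_R$ to the
$k$-th term inside the modulus is always $\lesssim(R/\rho)B_{R,k}$.
When $R\ge4\rho$, it is $\lesssim(\rho/R)B_{R,k}$ for $k\ge2$, and it
is exactly $a_R$ for $k=1$. Therefore
\[
\sup_{R'/2\le\rho\le2R'}\|v_r(t,\rho,\cdot)\|_{L^2(\T)}\lesssim
\Big|\sum_{R\ge8R'}a_R\Big|+\sum_R\min\Big\{\frac R{R'},\frac{R'}R\Big\}B_R .
\]
Together with~\eqref{eq:V}, this implies
\begin{equation}\label{eq:U}
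\U\lesssim\sup_R\|B_R\|_{L^2(J)}
+\sup_{R'}\Big\|\sum_{R\ge R'}a_R\Big\|_{L^2(J)} .
\end{equation}

\smallskip\noindent\textbf{3.~Averaging on one annulus.}
The function
\[
q(\lambda)=\int\min\big\{\lambda^{-1/3}\omega^2,\lambda^{2/3}|\omega|\big\}\,dx
\le A^{5/3}
\]
does not depend on time. Let $0<\rho\le1$, and let $\lambda$ run over a
geometric sequence in $[1/\rho,+\infty[$ with ratio at least $2^{3/4}$.
Summing under the integral sign and using~\eqref{eq:delta}, we get
\begin{equation}\label{eq:sumq}
\sum_\lambda q(\lambda)\lesssim\delta(\rho).
\end{equation}
Splitting at $|\omega|=1/R$, we also get
$\int_{A_R}|\omega|^{5/3}dy\lesssim\delta(R)$ for $R\le1$.

Let $R\le R_0$, and let $M$ be dyadic with $1\le M\le R^{-2/3}$. Choose
\[
\Lambda=R^{-1/2}M^{1/4},\qquad\lambda=\Lambda^3,\qquad
g=\omega\,\mathbf 1_{|\omega|\le\lambda}.
\]
Then $R^2\Lambda^4=M$, $M\le\Lambda\le R^{-2/3}$ and
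$R^2\Lambda/M\le R^{3/2}\le|\sigma||J|/2$. Writing $q=q(\lambda)$, we
have
\[
\|g\|_2^2\le\Lambda q,\qquad\|g\|_{5/2}^2\le\Lambda^2q^{4/5},\qquad
\|\omega-g\|_1\le\Lambda^{-2}q .
\]
Apply Lemma~\ref{lem:av} to the function $G$ built from $g$. The first
term on its right hand side is
\[
\Lambda^{-1}\|G\|_{L^2}^2\lesssim\Lambda^{-1}R^2\|g\|_2^2\le R^2q .
\]
For the second one, use~\eqref{eq:u}, \eqref{eq:F} and the
Cauchy--Schwarz inequality in $\theta$:
\[
\frac{\Lambda^3}M\big\||F_1|+|F_3|\big\|_{L^2_{t,s}L^1_\theta}^2
\lesssim\frac{\Lambda^3}M\,R^4\|g\|_2^2\,(1+\U^2)\le R^2q\,(1+\U^2).
\]
For the third one, use $\|vg\|_2\le\|v\|_{10}\|g\|_{5/2}$,
\eqref{eq:HLS} and $R\Lambda\le1$:
\[
\Lambda\|F_2\|_{L^2}^2\lesssim
\Lambda R^4\big(\|g\|_{5/2}^2+(1+\U^2)\|g\|_2^2\big)
\le R^4\lambda\,q^{4/5}+R^2q\,(1+\U^2).
\]
The remaining part of the vorticity satisfies
$[G_R-G]_k^2\le\pi\|\omega-g\|_1^2$. Its $M$ modes thus contribute at
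most $\pi M\Lambda^{-4}q^2=\pi R^2q^2$. Altogether,
\begin{equation}\label{eq:block}
\sum_{M\le k<2M}\|B_{R,k}\|_{L^2(J)}^2\lesssim
(1+\U^2)\,q(\lambda)+R^2\lambda\,q(\lambda)^{4/5},
\qquad\lambda=R^{-3/2}M^{3/4}.
\end{equation}
Sum over $M$, using~\eqref{eq:sumq} and $\sum_MR^2\lambda\lesssim1$.
The modes left out have $k>R^{-2/3}$ and are bounded
by~\eqref{eq:static}. We obtain
\begin{equation}\label{eq:BR}
\|B_R\|_{L^2(J)}^2\lesssim(1+\U^2)\,\delta(R)^{4/5}
\qquad\text{for }R\le R_0 .
\end{equation}
Now set $\alpha_R=\|B_{R,1}\|_{L^2(J)}+R^{3/5}(1+\U)$. Taking $M=1$
in~\eqref{eq:block} and summing over $R$ instead, we obtain
\begin{equation}\label{eq:alpha}
\sum_{R\le\rho}\alpha_R^2\lesssim(1+\U^2)\,\delta(\rho)
\qquad\text{for }\rho\le R_0 .
\end{equation}

\smallskip\noindent\textbf{4.~Different annuli are almost orthogonal.}
Estimate~\eqref{eq:alpha} only controls a sum of squares. This
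suffices because $a_R$ oscillates in time with frequency of order
$R^{-2}$. For $R\le R_0$, test the equation of $G_R$ against
$R^{-1}h(s)e^{-i\theta}$, with $h=s^{\pm1/2}$:
\begin{equation}\label{eq:ode}
R^2\frac d{dt}a_R[h]+i\sigma\,a_R[sh]=e_R[h],\qquad
|e_R[h]|\lesssim\int_{A_R}|u||\omega|\,dy\lesssim R^{3/5}(1+|V|).
\end{equation}
The last bound follows from~\eqref{eq:HLS}, \eqref{eq:u} and H\"older's
inequality. In particular,
$\|\dot a_R\|_{L^2(J)}\lesssim R^{-2}\alpha_R$.

Let $R'<R\le R_0$. By~\eqref{eq:ode},
\[
i\sigma\,a_{R'}=e_{R'}[s^{-1/2}]-R'^2\frac d{dt}a_{R'}[s^{-1/2}].
\]
Multiply by $\overline{a_R}$ and integrate by parts on $J$. The
boundary terms are bounded by~\eqref{eq:static}, so that
\[
\Big|\int_J\overline{a_R}\,a_{R'}\,dt\Big|\lesssim
\alpha_RR'^{3/5}(1+\U)+\frac{R'^2}{R^2}\alpha_R\alpha_{R'}
+R'^2(RR')^{-1/5}
\lesssim\Big(\frac{R'}R\Big)^{3/5}(\alpha_R^2+\alpha_{R'}^2).
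\]
Expanding the square and using~\eqref{eq:alpha}, we find, for every set
$\mathcal D$ of dyadic numbers not exceeding $\rho\le R_0$,
\begin{equation}\label{eq:orth}
\Big\|\sum_{R\in\mathcal D}a_R\Big\|_{L^2(J)}^2\lesssim
\sum_{R\le\rho}\alpha_R^2\lesssim(1+\U^2)\,\delta(\rho).
\end{equation}

\smallskip\noindent\textbf{5.~Conclusion.}
In~\eqref{eq:U}, use~\eqref{eq:BR} and~\eqref{eq:orth} for $R\le R_0$,
and $|a_R|\lesssim B_R\lesssim R^{-1/5}$ for $R>R_0$. This gives
\[
\U\le C\,\delta(c_0)^{2/5}(1+\U)+C\,|J|^{1/2}(c_0|J|)^{-1/5},
\]
with $C$ independent of $c_0$. Choose $c_0$ so that
$C\delta(c_0)^{2/5}\le1/2$. Since $|J|\le1$, we get
$\U\le1+2Cc_0^{-1/5}$, which proves the first assertion.

Finally, let $\Theta=0$ on $[0,r_1]$ and $\Theta=1$ on $[r_2,+\infty[$.
Up to the factor $i/2\pi$, the conjugate of $V-V_j^\varepsilon$ is
\[
\sum_{R\le r_1\varepsilon/2}a_R
+\sum_{r_1\varepsilon/2<R\le2r_2\varepsilon}a_R[h_R],
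\qquad h_R(s)=\sqrt s\,\Big(1-\Theta\Big(\frac R{\varepsilon\sqrt s}\Big)\Big).
\]
The second sum has a bounded number of terms, and its functions $h_R$
are bounded in $C^1$. By~\eqref{eq:pair}, \eqref{eq:alpha}
and~\eqref{eq:orth},
$\|V-V_j^\varepsilon\|_{L^2(J)}\le C_\Theta\,\delta(2r_2\varepsilon)^{1/2}$
as soon as $2r_2\varepsilon\le c_0|J|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Regular data are dense in $L^{5/3}$, and a convergent sequence
$\bar\omega^n$ satisfies~\eqref{eq:delta} with common $A$ and $\delta$.
It is thus enough to prove the second assertion.

\smallskip\noindent\textbf{1.~The time interval.}
For an integer $\ell\ge1$ with $1/\ell<d(0)$, let $T_n^\ell$ be the
smaller of $\ell$ and the first time at which $d^n(t)=1/\ell$. By
Proposition~\ref{prop:apriori},
\begin{equation}\label{eq:holder}
|z_j^n(t)-z_j^n(t')|\le C_\ell|t-t'|^{1/2}\qquad\text{on }[0,T_n^\ell].
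\end{equation}
Along a subsequence, $T_n^\ell\to T^\ell$ for every $\ell$, and
$T^\ell>0$ by~\eqref{eq:holder}. Let $T^*=\sup_\ell T^\ell$. On each
$[0,T]$ with $T<T^*$, the distances $d^n$ are bounded away from zero
for large $n$, so that Proposition~\ref{prop:apriori} applies.

\smallskip\noindent\textbf{2.~Compactness.}
The norms $\|\omega^n(t)\|_{5/3}$ are bounded. Regular solutions
satisfy~\eqref{eq:weak}, and hence
\[
\Big|\frac d{dt}\int\varphi\,\omega^n\,dx\Big|
\le C_\varphi\Big(1+\sum_j|V_j^n|\Big).
\]
By the Ascoli--Arzel\`a theorem and a diagonal argument, along a
further subsequence $z_j^n\to z_j$ locally uniformly on $[0,T^*[$ and
$\omega^n(t)\rightharpoonup\omega(t)$ for every $t<T^*$. The limit
$\omega$ is weakly continuous, and $d(t)>0$.

If $T^*<+\infty$ and $\ell>T^*$, then $d^n(T_n^\ell)=1/\ell$ for large
$n$. By~\eqref{eq:holder}, $d(t)\le2/\ell$ for some $t<T^\ell$. As
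$\ell$ is arbitrary, $\liminf_{t\to T^*}d(t)=0$.

\smallskip\noindent\textbf{3.~Passage to the limit.}
As functions of $x$, both $K(z-x)\Theta(|x-z|/\varepsilon)$ and
$H_\varphi(x,z)$ belong to $L^{5/2}$ and depend continuously on $z$ in
that norm. Thus $V_j^{n,\varepsilon}\to V_j^\varepsilon$ pointwise and
boundedly, for fixed $\varepsilon$. By the uniform convergence in
Proposition~\ref{prop:apriori}, $V_j^n$ is a Cauchy sequence in
$L^2(0,T)$ for $T<T^*$. Its limit $V_j$ is also the limit of
$V_j^\varepsilon$, for every cutoff. This proves~(i), (ii) and the
convergence of $z_j^n$ in $H^1$.

For each $t$, \eqref{eq:HLS} and Rellich's theorem give
$v^n(t)\to v(t)$ in $L^{5/2}_{loc}$. Therefore
$\int\omega^nv^n\cdot\nabla\varphi\,dx$ and
$\int\omega^nH_\varphi(x,z_j^n)\,dx$ converge pointwise and boundedly
in $t$ to the corresponding terms in~\eqref{eq:weak}. This
proves~(iii).
\end{proof}

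\begin{proof}[Proof of Lemma~\ref{lem:crescent}]
In this proof $C$ is independent of $L$ and $\mu$, and $\mu$ is small
depending on $L$. The set $\{|r-1|<\sqrt\mu,\ |\theta|<L\}$ has area
$4L\sqrt\mu$ and diameter at most $CL$. It thus supports a smooth
$w^\mu$ with the required size and mass, and
\begin{equation}\label{eq:Q0}
Q(w^\mu)\le C\mu^2-\frac{\mu^2}2\log\frac1L .
\end{equation}
Let $w$ be as in the statement and set $\mathcal W=\int Ww\,dy$. The
set $\{W\le h^2/2\}$ lies in $\{|r-1|\le h\}$, and so it meets any disk
of radius $\rho$ in an area at most $4\pi\rho h$. By the layer cake
formula, for every $y$,
\begin{align*}
\int\log_+\frac L{|y-y'|}\,w(y')\,dy'
&\le\frac\gamma\mu\mathcal W+\frac{\sqrt\mu}L
\int\Big(\log_+\frac L{|y-y'|}-\frac\gamma\mu W(y')\Big)_+dy'\\
&\le\frac\gamma\mu\mathcal W+\frac{\sqrt\mu}L
\int_0^\infty CLe^{-a}\sqrt{a\mu}\,da
\ \le\ \frac\gamma\mu\mathcal W+C\mu .
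\end{align*}
Define $P\in[0,1]$ by
$P\mu^2=\iint_{|y-y'|<1/10}w(y)w(y')\,dy\,dy'$. Since
\[
-\log\rho\le\log_+\frac L\rho+\mathbf 1_{\rho<1/10}\log\frac1L+\log10,
\]
we get
$Q(w)\ge\frac\gamma2\mathcal W-\frac{P\mu^2}2\log\frac1L-C\mu^2$.
Comparing with~\eqref{eq:Q0},
\[
\gamma\mathcal W+(1-P)\,\mu^2\log\frac1L\le C\mu^2 .
\]
This bounds $\mathcal W$. Fix $L$ so small that it also gives
$P\ge0.99$.

Some disk of radius $1/10$ then carries a mass at least $0.99\mu$. The
mass in $\{|r-1|>1/10\}$ is at most $C\mu^2$, so this disk lies in
$B(e,3/10)$ for a unit vector $e$. On $B(e,3/10)$ we have
$e\cdot y/|y|^2\ge1/2$. By~\eqref{eq:HLS},
\[
\int_{|y|<1/2}\frac w{|y|}\,dy\le C\Big(\mu^2\,\frac{\sqrt\mu}L\Big)^{1/2}=o(\mu).
\]
Everywhere else $1/|y|\le2$. Consequently
\[
(0.495-0.02)\mu-o(\mu)\le\Big|\int\frac y{|y|^2}\,w\,dy\Big|\le2\mu+o(\mu),
\]
which is the estimate for $K*w(0)$.
\end{proof}

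\begin{proof}[Proof of Proposition~\ref{prop:sat}]
Let $(\omega^b,z^b)$ be the unperturbed solution. Write the perturbed
one as $(g-w,z)$, where $g$ and $w$ are transported by its flow $X$
from $\bar\omega^b$ and $\bar w_R$. Fix $T\ge1$. Constants may depend
on $\bar\omega^b$ and $T$, but not on $R$. Note that $R\le\mu$.

\smallskip\noindent\textbf{1.~The satellite stays near the vortex.}
We follow the localization method in~\cite{MP2}. Let $b=K*g$ and
\[
m=\int(x-z)\,w\,dx,\qquad\xi=z-\frac m{\gamma-\mu},\qquad
I=\int|x-z|^2w\,dx+\frac{|m|^2}{\gamma-\mu}.
\]
The center of vorticity $\xi$ and the moment $I$ change only through
$b$:
\[
\dot\xi=b(z)-\frac1{\gamma-\mu}\int(b(x)-b(z))\,w\,dx,\qquad
\dot I=2\int(x-\xi)\cdot(b(x)-b(z))\,w\,dx .
\]
Choose $D\in\,]0,1]$ so that $\supp\omega^b(t)$ does not meet
$B(z^b(t),4D)$ for $t\le T$. Let $T_R\le T$ be the largest time before
which
\begin{equation}\label{eq:boot}
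\{z\}\cup\supp w\subset B(\xi,D),\qquad\supp g\cap B(\xi,3D)=\emptyset .
\end{equation}
Up to $T_R$, the space derivatives of $b$ are bounded on $B(\xi,2D)$.
Hence $\dot I\le CI$, which gives
\[
I\le C\mu R^2,\qquad|z-\xi|\le C\sqrt{\mu I}\le C\mu R,\qquad
\dot\xi=b(\xi)+O(\mu R).
\]
Let $\rho=|x-\xi|\ge R$. The part of $w$ in $B(z,\rho/4)$ induces at
$x$ a velocity $O(\mu/\rho)$. The rest has mass at most $16I/\rho^2$
and is bounded by $C\sqrt\mu/R^2$, so by~\eqref{eq:HLS} it induces a
velocity $O(\mu^{3/4}/\rho)$. Also
$|K(x-z)-K(x-\xi)|\le C\mu/\rho$. The total velocity at $x$ is
therefore
\begin{equation}\label{eq:far}
b(x)+\gamma K(x-\xi)+O(\mu^{3/4}/\rho).
\end{equation}
For a particle of $w$ we deduce
$\frac d{dt}\rho^2\le C\rho^2+C\mu^{3/4}$ whenever $\rho\ge R$. Thus
$\supp w\subset B(\xi,C\mu^{3/8})$.

Let $X^b$ be the unperturbed flow, and set
$\Delta=|\xi-z^b|+\sup_{\supp\bar\omega^b}|X-X^b|$ and
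$\phi(a)=a(1+\log_+(1/a))$. Both flows preserve area, so the standard
log-Lipschitz estimate~\cite{MP2} gives
$|b(x)-K*\omega^b(x')|\le C\phi(\Delta)$ for $|x-x'|\le\Delta$.
By~\eqref{eq:far},
\[
\Delta(t)\le C\mu^{3/4}+C\int_0^t\phi(\Delta)\,dt' .
\]
Osgood's lemma shows that $\sup_{[0,T_R]}\Delta\to0$ as $R\to0$. For
small $R$ the conditions~\eqref{eq:boot} then hold with a margin. Hence
$T_R=T$, and $z\to z^b$ uniformly on $[0,T]$.

\smallskip\noindent\textbf{2.~The satellite stays in one piece.}
Take $T=1$, and let $\tau=t/R^2$ and
$\tilde w(\tau,y)=R^2w(t,z+Ry)$. This function is transported by
\[
\frac{y^\perp}{|y|^2}-K*\tilde w(y)+K*\tilde w(0)+\beta,\qquad
\beta=R\,\big(b(z+Ry)-b(z)\big).
\]
On $\{0\}\cup\supp\tilde w$, the field $\beta$ has Lipschitz constant
$O(R^2)$. For $|y|\le3$ we have $\beta=R^2Sy+O(R^3)$, where
$S(t)=\nabla b(t,\xi(t))$ has zero trace. The matrices $S$ and $dS/dt$
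are bounded, because $\xi$ and the particles of $g$ have bounded speeds
and stay at distance at least $3D$ from each other.

Consider the times up to which $Q(\tilde w)\le Q(w^\mu)+\mu^2$, so that
Lemma~\ref{lem:crescent} applies. In particular
$\int|y|\,\tilde w\,dy\le C\mu$. Only $\beta$ contributes to the
derivative of $Q$. By the Lipschitz bound, its contribution to the last
two terms of $Q$ is $O(R^2\mu^2)$. For the first term, let $\zeta(r)$
be smooth, supported in $[1/3,3]$ and equal to $1$ on $[1/2,2]$. We
have $\nabla W\cdot\beta=(1-r^{-2})\,y\cdot\beta$, which is $O(R^2W)$
where $\zeta\ne1$. With $e_r=y/|y|$, it follows that
\[
\frac{dQ}{d\tau}=\gamma R^2\int f\,\tilde w\,dy+O(R^2\mu^2),\qquad
f=\zeta(r)\,(r^2-1)\;e_r\cdot Se_r .
\]
Since $S$ has zero trace, $f$ has zero mean on every circle. Thus
$f=r^{-2}\partial_\theta\Psi$ for a function $\Psi$ supported in
$\{1/3\le r\le3\}$, bounded in $C^2(\R^2)$ and with
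$\partial_\tau\Psi=O(R^2)$. By the oddness of $K$,
\[
\int\nabla\Psi\cdot(K*\tilde w)\,\tilde w\,dy
=\frac12\iint H_\Psi(y,y')\,\tilde w(y)\tilde w(y')\,dy\,dy'=O(\mu^2).
\]
Since also $|K*\tilde w(0)|\le C_1\mu$, we obtain
\[
\frac d{d\tau}\int\Psi\,\tilde w\,dy=\int f\,\tilde w\,dy+O(\mu^2).
\]
Subtract $\gamma R^2$ times this identity from the one for $Q$ and
integrate:
\[
Q(\tilde w(\tau))-Q(w^\mu)\le CR^2\mu+CR^2\tau\mu^2=CR^2\mu+Ct\mu^2 .
\]
The right hand side is at most $\mu^2/2$ for small $R$ and $t\le t_1$,
with $t_1$ independent of $R$. By continuity,
Lemma~\ref{lem:crescent} applies on all of $[0,t_1]$. The conclusion
follows from $\dot z=b(z)-R^{-1}K*\tilde w(0)$ and $\mu/R=\log(1/R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Start from $\bar\omega^1=0$ and $\varepsilon_1=1$, and let
$p_n=\frac53-\frac1{n+1}$. Given $\bar\omega^n$ and $\varepsilon_n$,
set $\bar\omega^{n+1}=\bar\omega^n-\bar w_R$. By~\eqref{eq:small} and
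Proposition~\ref{prop:sat}, we can choose $R<1/2$ so small that
\[
\|\bar w_R\|_{p_n}\le2^{-n},\qquad
\sup_{[0,n]}|z^{n+1}-z^n|\le\varepsilon_n,\qquad
\int_0^{1/n}|\dot z^{n+1}|\,dt>n .
\]
Length is lower semicontinuous under uniform convergence. Hence there
is $\varepsilon_{n+1}\in\,]0,\varepsilon_n/2]$ such that every curve
within $2\varepsilon_{n+1}$ of $z^{n+1}$ on $[0,1]$ has length greater
than $n$ on $[0,1/n]$.

The data are supported in the unit disk and converge in every $L^p$
with $p<5/3$. The trajectories converge locally uniformly to a curve
$z$ with $\sup_{[0,1]}|z-z^{n+1}|\le2\varepsilon_{n+1}$ for all $n$. So
$z$ has infinite length on every interval $[0,T]$.

The functions $\omega^n(t)$ are bounded in $L^{3/2}$, so that $v^n(t)$
is bounded in $L^6$ and relatively compact in $L^3_{loc}$. They
satisfy~\eqref{eq:sym}. Since the $z^n$ are locally equicontinuous, so
are the maps $t\mapsto\int\varphi\,\omega^n(t)\,dx$. We extract a
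subsequence and pass to the limit in~\eqref{eq:sym} as in Steps~2 and~3
of the proof of Theorem~\ref{thm:main}, with the dual exponents $3/2$
and $3$ in place of $5/3$ and $5/2$.
\end{proof}

\end{document}
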